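\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{TheoremC}{Theorem C}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\supp}{\operatorname{Supp}}
\newcommand{\Com}{\operatorname{Com}}
\newcommand{\Triv}{\operatorname{Triv}}
\newcommand{\Cyc}{\operatorname{Cyc}}
\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\W}{\mathcal W}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\title[Diophantine sets in groups of permutations of an interval]
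{Diophantine sets and the Arithmetic in groups\\
of piecewise affine permutations of an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every group of piecewise affine permutations of an interval that contains
one of the standard generalizations of Thompson's group $F$, the Arithmetic and
the evaluation of words are definable by systems of equations. It follows that
in the groups of Thompson and Higman the Diophantine sets are exactly the
recursively enumerable sets. These groups, $V$ included, are bi-interpretable
with the Arithmetic, and $F$ is definable in $V$. All groups of the class
interpret the Arithmetic without parameters. Moreover, every abstract group
containing $F$ has an undecidable Diophantine problem and an undecidable
universal theory.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Tuna Alt{\i}nel and Alexey Muranov \cite{AM}, extending a theorem of Valery
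Bardakov and Vladimir Tolstykh \cite{BT} about Thompson's group $F$, proved
that a large class of groups of piecewise affine permutations interpret the
Arithmetic $(\N,+,\times)$ with parameters. They removed the parameters for $F$
and for its analogues with a cyclic group of slopes. They also asked whether
$F$ is definable in Thompson's group $V$, and whether $F$ is bi-interpretable
with the Arithmetic. We strengthen their results in three directions. For a
class containing theirs, we replace first-order formulas by systems of
equations, and in the finitely generated case we determine all the sets that
such systems define. For the same class, we remove the parameters and settle
the question of bi-interpretability. Finally, we extend undecidability to all
groups containing $F$.

The progress made since \cite{AM} concerns groups of homeomorphisms. Cl\'ement
Lasserre \cite{Las} proved that $F$ and $T$ are bi-interpretable with the
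Arithmetic. Thomas Koberda and Javier de la Nuez Gonz\'alez \cite{KN} treated
locally approximating groups of homeomorphisms of manifolds, including
piecewise affine ones on the interval and the circle. For the latter they
obtained a uniform interpretation without parameters and a first-order
definition of the evaluation of words, and from these, bi-interpretability for
finitely generated groups whose word problem is suitably definable. Luna
Elliott and Alex Levine \cite{EL} defined the Arithmetic by equations in $F$
and $T$, so that the Diophantine problems of these two groups are undecidable.
They asked whether the same is true for $V$.

We recall the groups concerned, in the notation of \cite{AM}. Let $r>0$, let
$\Lambda\ne\{1\}$ be a subgroup of $\R_+^*$, and let $A$ be a
$\Lambda$-submodule of $\R$ containing $r$. The group $\V(r,\Lambda,A)$
consists of the right-continuous permutations of $[0,r)$ that have finitely
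many affine pieces, with slopes in $\Lambda$, and with the endpoints of the
pieces and of their images in $A$. Its continuous elements form the group
$\F(r,\Lambda,A)$, and those which are continuous on the circle form
$\T(r,\Lambda,A)$. The triple $(1,\langle2\rangle,\Z[1/2])$ gives $F$, $T$
and $V$, and Higman's group $G_{n,r}$ is $\V(r,\langle n\rangle,\Z[1/n])$; see
\cite{CFP,Hig,Ste}. We call a group $G$ \emph{intermediate} if, for some such
triple,
\[
\F(r,\Lambda,A)\le G\le\V(r,\R_+^*,\R).
\]
Theorem A of \cite{AM} concerns the intermediate groups whose only continuous
elements are those of $\F(r,\Lambda,A)$.

A subset of $G^k$ is \emph{Diophantine} if it is a projection of the set of
solutions of a finite system of equations with coefficients in $G$.

\begin{TheoremA}
Let $G$ be an intermediate group. There is an element $a\in G$ of infinite
order such that, when $n\in\N$ is represented by $a^n$, the following hold.
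\begin{enumerate}
\item The set $\N$ and the graphs of addition and multiplication are
Diophantine.
\item For each $d$, the relation $h=w(g_1,\dots,g_d)$ between the code of a
group word $w$ and elements $h,g_1,\dots,g_d$ of $G$ is Diophantine. In
particular, every finitely generated subgroup of $G$ is Diophantine.
\item If $G$ is finitely generated, then a subset of $G^k$ is Diophantine if
and only if the set of tuples of words representing its elements is recursively
enumerable relative to the word problem of $G$.
\end{enumerate}
\end{TheoremA}

\begin{TheoremB}
\begin{enumerate}
\item All intermediate groups interpret the Arithmetic without parameters, by
the same formulas.
\item An intermediate group is bi-interpretable with the Arithmetic, with
parameters, if and only if it is interpretable in the Arithmetic.
\end{enumerate}
\end{TheoremB}

\begin{TheoremC}
Let $\Gamma$ be any group containing a copy of $F$. Then no algorithm decides
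whether a finite system of equations with coefficients in $F$ has a solution in
$\Gamma$. The universal theory of $\Gamma$, without constants, is undecidable,
and its elementary theory is hereditarily undecidable. This applies to all
intermediate groups.
\end{TheoremC}

The groups of Thompson and Higman are finitely generated and have decidable
word problems. Thus in each of them the Diophantine sets are exactly the
recursively enumerable sets, as they are in $\N$ by the theorem of Davis,
Putnam, Robinson and Matiyasevich. Each is bi-interpretable with the
Arithmetic, and so, by a theorem of Kh\'elif \cite{Khe} (see
\cite[Theorem 7.15]{Nies}), is characterized among finitely generated groups by
a single sentence. The subgroup $F$ is definable in $V$, even by equations,
which answers Question 1 of \cite{AM}. The Diophantine problem of $V$ is
undecidable, which answers the question of \cite{EL}.

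Some special cases were known. For $F$ and $T$, Theorem A(1) is in \cite{EL}
and Theorem B(2) is in \cite{Las}. For groups of homeomorphisms, \cite{KN}
contains Theorem B(1), the finitely generated case of Theorem B(2), and the
first-order version of Theorem A(2). Undecidability of universal theories in
the presence of all finite groups goes back to Slobodsko\u{\i} \cite{Slo}. To
our knowledge, Theorem A(2), Theorem A(3) and the undecidability of the
universal theory are new already for $F$.

Theorem A is proved in Sections \ref{s:tapes} and \ref{s:words}, Theorem B in
Section \ref{s:interp}, and Theorem C in Section \ref{s:undec}. As in
\cite{BT,AM}, the starting point is a wreath product inside $G$. We use its
base group as a tape, on which a single equation checks a recursion of any
length. The main difficulty is that an arbitrary element of $G$ cannot be
written in a cell of the tape. We get round this by writing down only the
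successive conjugates of a suitable test element, and by applying restrictions
of the letters of the word to all cells at once.

\section{Generalities}

\subsection{Permutations and piecewise affine maps}

After rescaling, we assume $r=1$ and put $\PP=\V(1,\R_+^*,\R)$. Maps act on the
right, $x^g=g^{-1}xg$, and $[x,y]=x^{-1}y^{-1}xy$. An element of $\PP$ is
continuous if and only if it is increasing. The word \emph{interval}, without
qualification, means a nonempty set $[\alpha,\beta)\subset[0,1)$. Compact
intervals may be single points. We write $K<L$ if every point of $K$ is less
than every point of $L$.

The \emph{support} $\supp x$ of $x\in\PP$ is the set of points $p$ such that
$x$ is not the identity on any $[p,p+\varepsilon)$. It is a finite union of
intervals, and $\supp x^g=(\supp x)g$. A set is \emph{inner} if its closure in
$\R$ lies in $(0,1)$. For $H\le\PP$, we denote by $H_S$ the group of elements
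of $H$ supported in $S$, and by $H^c$ the group of those with inner support.

A \emph{bump on $[\alpha,\beta)$} is a continuous $x\in\PP$ with support
$[\alpha,\beta)$ such that $px>p$ for $\alpha<p<\beta$. Its \emph{initial
slope} is its slope to the right of $\alpha$.

\begin{lemma}\label{l:cent}
Let $X$ be a product of bumps with disjoint supports, let $K=[\alpha,\beta)$ be
one of these supports, and let $z\in\PP$ commute with $X$.
\begin{enumerate}
\item If $z$ fixes a point of $(\alpha,\beta)$, then $z$ is the identity on $K$.
\item If the bump on $K$ is the only one with its initial slope, then
$\alpha z=\alpha$, $Kz=K$, and $z$ is continuous on $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $X$-orbit in $(\alpha,\beta)$ accumulates at $\alpha$. In (1), the affine
piece of $z$ to the right of $\alpha$ therefore has infinitely many fixed
points and is the identity. Conjugating by powers of $X$ gives the claim.

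In (2), $\alpha z$ is a fixed point of $X$ lying in $\supp X$, hence the left
endpoint of one of the bumps. This bump has the same initial slope, so
$\alpha z=\alpha$. Then $z$ and $z^{-1}$ map a right neighbourhood of $\alpha$
into $K$, and conjugating by powers of $X$ gives $Kz=K$. The discontinuities of
$z$ in $(\alpha,\beta)$ form a finite $X$-invariant set, which must be empty.
(This last argument is from \cite[Lemme 3.1]{AM}.)
\end{proof}

A \emph{test pair} for an interval $K$ consists of a bump on $K$ and a bump on
an interval whose closure lies in the interior of $K$. By Lemma \ref{l:cent},
the two do not commute, and their centralizer in $\PP$ consists of the elements
that are the identity on $K$.

\subsection{The groups under study}

Until the end of Section \ref{s:interp}, we fix $\F=\F(1,\Lambda,A)$ and a
group $G$ with $\F\le G\le\PP$. The module $A$ is dense in $\R$. An
\emph{$A$-interval} is an interval with endpoints in $A$. By
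\cite[Lemme 4.3]{AM}, the group $\F$ contains a bump on each $A$-interval, with
any prescribed slopes $>1$ and $<1$ from $\Lambda$ at the left and right
endpoints respectively.

Centralizers of bumps were described by Brin and Squier \cite{BS}. We need only
the following fact.

\begin{lemma}\label{l:rootfree}
On every $A$-interval $K$ there is a bump in $\F$ that generates its own
centralizer in $\PP_K$.
\end{lemma}

\begin{proof}
For continuous $x$, let $j_x(p)$ be the right slope of $x$ at $p$ divided by
its left slope. Then $j_{xy}(p)=j_x(p)j_y(px)$. For a bump $a$ on $K$ and an
$a$-orbit $O$ in the interior of $K$, put $j(O)=\prod_{p\in O}j_a(p)$. If
$z\in\PP_K$ commutes with $a$, then $z$ is continuous, and multiplying the
identities $j_a(p)j_z(pa)=j_z(p)j_a(pz)$ over $O$ gives $j(Oz)=j(O)$. Suppose
that $j$ attains its minimum on exactly one orbit. Then $z$ preserves this
orbit, some $za^{-k}$ fixes a point of it, and $z=a^k$ by Lemma \ref{l:cent}.

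To obtain such an $a$, take a bump $x\in\F$ on $K$, a point $p\in A$ interior
to $K$, and $q\in(p,px)$. For small $\mu\in\Lambda$, let $y\in\F$ be a bump
supported in $[p,q)$ with just two pieces, of lengths $\mu\ell$ and $\ell$ and
slopes $\mu^{-1}$ and $\mu$. Put $a=yx$. Each $a$-orbit meets $[p,q]$ at most
once. The function $j_y$ equals $\mu^2$ at one point and is at least $1$
elsewhere. The product of the numbers $j_x(sy)$, for $s$ in an orbit, lies
between $C^{-1}$ and $C$, where $C$ depends only on $x$. Thus it suffices to
take $\mu<C^{-1}$.
\end{proof}

\begin{lemma}\label{l:move}
Let $U\subset(0,1)$ be an open interval.
\begin{enumerate}
\item If $K\subset U$ is compact and $L\subset U$ is open and nonempty, then
$Kf\subset L$ for some $f\in\F^c$ supported in $U$.
\item On any compact subset of $(0,1)$, an element of $\F$ agrees with an
element of $\F^c$.
\item Let $C$ be $\F^c$ or the group of continuous elements of $G^c$. Let
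$K_1<\dots<K_m$ be compact intervals in $U$, and let $c_i\in C$ be such that
$K_1c_1<\dots<K_mc_m$ lie in $U$. Then some $c\in C$ supported in $U$ agrees
with $c_i$ on $K_i$ for every $i$.
\item If $K_1<\dots<K_m$ are compact intervals and $L_1<\dots<L_m$ are open
intervals in $(0,1)$, then some $f\in\F^c$ maps each $K_i$ into $L_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Choose $\alpha<\gamma<\beta$ in $A\cap U$ with $K\subset(\alpha,\beta)$ and
$\gamma\in L$. Take a high power of the product of a bump on $[\alpha,\gamma)$
and the inverse of a bump on $[\gamma,\beta)$.

(2) Cancel the slopes at $0$ and $1$ by multiplying on the left by bumps, or
inverses of bumps, supported very near $0$ and $1$.

(3) Suppose first that $m=1$. As in (1), two bumps, one on each side of
$K_1\cup K_1c_1$, provide $f\in\F^c$ that is the identity on $K_1\cup K_1c_1$
and maps $\supp c_1$ into $U$. Take $c=c_1^f$. In general, suppose that $c$
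works for $i<m$. Both $K_mc$ and $K_mc_m$ lie in the part $U'$ of $U$ to the
right of $K_{m-1}c_{m-1}$. Multiply $c$ on the right by an element of $C$
supported in $U'$ that agrees with $c^{-1}c_m$ on $K_mc$.

(4) follows from (1) and (3).
\end{proof}

We now fix some elements and intervals. Let $a$ be a bump on $[0,1)$ given by
Lemma \ref{l:rootfree}. Choose $\alpha_0\in A\cap(0,1)$, and put
\[
\alpha_k=\alpha_0a^k,\qquad I=[\alpha_0,\alpha_1),\qquad I_k=Ia^k
\qquad(k\in\Z).
\]
Let $b$ be a bump on $I$ given by the same lemma. Let $J$ be an $A$-interval
whose closure $\bar J$ lies in the interior of $I$, and let $(u,v)$ be a test
pair for $J$. These elements, and all bumps used as coefficients below, are
chosen in $\F$.

\subsection{Equations and interpretations}

Diophantine relations are closed under conjunction, existential quantification
and substitution of words. If $S$ is a finite union of $A$-intervals, then
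$G_S$ is Diophantine, being the centralizer of finitely many test pairs. In
Diophantine relations, an integer $n$ is represented by $a^n$, and finite
objects such as words and finite sets of integers are represented by their
codes in a fixed effective coding.

We use the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Dav}:
every recursively enumerable relation on $\N$ is a projection of the set of
solutions in $\N$ of a polynomial equation.

Interpretations are understood as in \cite[Section 2.3]{AM}. Two structures are
\emph{bi-interpretable} if each has an interpretation in the other such that
both composite maps are definable.

\section{Two lemmas}

A \emph{$G$-interval} is a set $Kg$, where $K$ is an inner $A$-interval and
$g\in G$. It need not be connected or inner. The two lemmas of this section
allow us to treat all intermediate groups together, whether or not their
elements are continuous or fix the ends of $[0,1)$.

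We say that $g$ \emph{fixes the left end} if $0g=0$, and that it \emph{fixes
the right end} if $pg\to1$ as $p\to1$. Each of these conditions defines a
subgroup of $G$.

\begin{lemma}\label{l:compress}
If $\Sigma\ne[0,1)$ is a finite union of $G$-intervals, then $\Sigma t\subset J$
for some $t\in G$.
\end{lemma}

\begin{proof}
The complement of $\Sigma$ contains an open interval $U$. Since a group is not
the union of two proper subgroups, some $g\in G$ moves every end that is not
fixed by all of $G$. By Lemma \ref{l:move}(1), there is $f\in\F$ such that $gf$
maps a neighbourhood of each such end into $U$. Then $\Sigma(gf)^{-1}$ is
bounded away from these ends. Every $G$-interval is bounded away from an end
fixed by $G$. Hence $\Sigma(gf)^{-1}$ is inner, and Lemma \ref{l:move}(1) moves
it into $J$.
\end{proof}

\begin{lemma}\label{l:group}
Let $\W$ be a finite family of inner $G$-intervals. Let $Q\subset(0,1)$ be a
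set of at most $m$ points, disjoint from the closure of $\bigcup\W$. Then there
are $h_0,\dots,h_m\in G$ such that all the sets $Ih_j$ are disjoint from $Q$,
and every member of $\W$ is contained in one of the sets $Jh_j$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:move}(4), applied to $f^{-1}$, we have:
\begin{itemize}
\item[$(*)$] if $K$ is a compact interval in an open interval $O\subset(0,1)$,
then $K\subset Jf$ and $If\subset O$ for some $f\in\F$.
\end{itemize}
In each of the at most $m+1$ components $O_j$ of $(0,1)\setminus Q$, choose a
compact interval $K_j$ containing $O_j\cap\bigcup\W$.

Suppose first that all elements of $G^c$ are continuous. Let $W=Kg\in\W$, and
let $x\in\F$ be a bump on $K$. The element $x^g$ has support $W$, so it is
continuous and fixes $Q$ pointwise. It thus preserves every $O_j$. The map $g$
is affine on an initial subinterval $K'$ of $K$, so $K'g$ lies in one $O_j$.
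Every $x$-orbit in $K$ meets $K'$, whence $W\subset O_j$. Now apply $(*)$ to
each $K_j\subset O_j$.

Suppose next that some $c\in G^c$ is discontinuous. It is not increasing, so it
is affine on two inner open intervals $L<L'$ with $Lc>L'c$. Let $U$ be an inner
open interval containing $L$, $L'$ and $\supp c$; then $Uc=U$. Consider any
finite family of disjoint compact intervals in $(0,1)$, and two consecutive
members of it. By Lemma \ref{l:move}(4), some $f\in\F$ sends these two into $L$
and $L'$, the preceding ones to the left of $U$, and the following ones to the
right of $U$. The element $fc$ is continuous on each member, maps it onto a
compact interval in $(0,1)$, and changes the order of the family by the chosen
transposition.

Repeating this for the family formed by the $K_j$ and the points of $Q$, we
find $g\in G$ such that the $K_jg$ are compact intervals in $(0,1)$ lying to
the left of $Qg$. By $(*)$, there is $f\in\F$ such that $Jf$ contains all the
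$K_jg$ and $If$ misses $Qg$. Take all $h_j$ equal to $fg^{-1}$.
\end{proof}

\section{Diophantine tapes}\label{s:tapes}

For $x_0,\dots,x_{n-1}\in G_I$, we write $(x_k)_{k<n}$ for the product
$\prod_{0\le k<n}x_k^{a^k}$, and call it a \emph{tape}. For $x\in G_I$, put
\[
\Delta_n(x)=(x)_{k<n},\qquad N_n(x)=(x^{k+1})_{k<n}.
\]
If $x$ is a bump, the $n$ bumps making up $N_n(x)$ have distinct initial
slopes. Lemma \ref{l:cent} therefore gives:
\begin{itemize}
\item[$(\dagger)$] if $(x,y)$ is a test pair for $K\subset I$, then $z\in\PP$
commutes with $N_n(x)$ and $\Delta_n(y)$ if and only if it is the identity on
$Ka^k$ for $0\le k<n$.
\end{itemize}

Put $\Omega=[0,1)$, and identify $pa^k$, for $p\in I$, with
$(p,k)\in\Omega\times\Z$. An element of $G^c$ then becomes a permutation of
$\Omega\times\Z$ that is the identity outside $I\times\Z$. Conjugation by $a$
becomes conjugation by $(p,k)\mapsto(p,k+1)$. We call $\Omega\times\{k\}$ the
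\emph{level} $k$. If a permutation $X$ preserves this level, $X_k$ denotes the
induced permutation of $\Omega$.

\begin{lemma}\label{l:rec}
Let $\sigma_k$ $(k\in\Z)$ be permutations of $\Omega$, and let $\theta$ be the
map $(p,k)\mapsto(p\sigma_k,k+1)$. Let $W$ and $y$ be permutations of
$\Omega\times\Z$ preserving all levels, and let $X$ be a permutation that is
the identity on the negative levels. If $WX^\theta=Xy$, then $X$ preserves all
levels, and $X_ky_k=W_kX_{k-1}^{\sigma_{k-1}}$ for all $k$.
\end{lemma}

\begin{proof}
If $X$ preserves the level $k-1$, then $X^\theta$ preserves the level $k$ and
acts on it as $X_{k-1}^{\sigma_{k-1}}$. Since $X=WX^\theta y^{-1}$, the lemma
follows by induction.
\end{proof}

\begin{lemma}\label{l:arith}
The following are Diophantine:
\begin{enumerate}
\item the sets $\Z$ and $\N$, and addition;
\item membership in $G_{[0,\alpha_k)}$, $G_{[\alpha_k,1)}$ and
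$G_{[\alpha_k,\alpha_l)}$, with $k$ and $l$ as variables;
\item the graphs of $\Delta_n(x)$, $N_n(x)$ and $x^n$, as functions of
$n\in\N$ and $x\in G_I$;
\item multiplication on $\N$, and all recursively enumerable relations on $\N$;
\item the union of any two Diophantine subsets of $G^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The centralizer of $a$ is $\langle a\rangle$, and $n\ge0$ if and only if
$u^{a^n}\in G_{[\alpha_0,1)}$. A similar sign test is used in \cite{EL}.

(2) The first two groups are the conjugates of $G_{[0,\alpha_0)}$ and
$G_{[\alpha_0,1)}$ by $a^k$. The third is an intersection of two such groups.

(3) Take unknowns $X\in G_{[\alpha_0,\alpha_n)}$ and $y\in G_{I_n}$. By Lemma
\ref{l:rec}, the equation $xX^a=Xy$ has the unique solution $X=\Delta_n(x)$,
$y=x^{a^n}$. Likewise, $\Delta_n(x)X^a=Xy$ has the unique solution $X=N_n(x)$,
$y=(x^n)^{a^n}$.

(4) We have $l=mn$ if and only if $b^l=(b^m)^n$. Now use (3) and the theorem of
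Davis, Putnam, Robinson and Matiyasevich.

(5) By distributivity, it suffices to express ``$x=1$ or $y=1$''. Since $(a,u)$
is a test pair for $[0,1)$, this holds if and only if there are $m,m'\in\N$
with $m+m'=1$ such that $x$ commutes with $a^m$ and $u^m$, and $y$ commutes
with $a^{m'}$ and $u^{m'}$.
\end{proof}

This proves Theorem A(1). For a finite set $S\subset\N$, put
$J(S)=\bigcup_{k\in S}Ja^k$.

\begin{lemma}\label{l:control}
The relation $Y\in G_{J(S)}$ between $Y$ and $S$ is Diophantine.
\end{lemma}

\begin{proof}
From $S$ we can compute $n\ge1$ with $S\subset\{0,\dots,n-1\}$, and the number
$m=\sum_{k<n}\varepsilon_k2^{n-1-k}$, where $\varepsilon_k=0$ for $k\in S$ and
$\varepsilon_k=1$ otherwise. We first define the tape
$M=(b^{\varepsilon_k})_{k<n}$ by equations.

Let $L_n$ be the group of all tapes $(b^{q_k})_{k<n}$ with $q_k\in\Z$. By Lemma
\ref{l:cent}(2) and the choice of $b$, it is the centralizer of $N_n(b)$ and
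$\Delta_n(b)$ in $G_{[\alpha_0,\alpha_n)}$, so it is Diophantine in $n$. Choose
$\gamma\in A$ interior to $I$, and bumps $c$, $c'$, $c''$ on
$[\gamma,\gamma b)$, $[\alpha_0,\gamma)$, $[\gamma b^2,\alpha_1)$ respectively.
By Lemma \ref{l:cent}(1), $c^{b^q}$ commutes with $c'c''$ exactly when
$q\in\{0,1\}$. Hence all exponents of $M\in L_n$ are $0$ or $1$ if and only if
$\Delta_n(c)^M$ commutes with $\Delta_n(c'c'')$.

For such a tape $M$, with exponents $m_k$, and for $Q=(b^{q_k})_{k<n}\in L_n$,
the equation
\[
(Q^2M)^a=Q\,(b^m)^{a^n}
\]
says that $q_0=0$ and $q_{k+1}=2q_k+m_k$ for $k<n$, where $q_n$ stands for $m$.
It has a solution $Q$ if and only if $m_k=\varepsilon_k$ for all $k$. This
defines $M$.

By $(\dagger)$, applied to the two components of $I\setminus J$, we can express
that $Y\in G_{[\alpha_0,\alpha_n)}$ is supported in $J(\{0,\dots,n-1\})$. Such
a $Y$ fixes interior points of every $I_k$. By Lemma \ref{l:cent}(1), it
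belongs to $G_{J(S)}$ if and only if it commutes with $M$.
\end{proof}

\begin{definition}
An element $Z\in G$ is an \emph{$n$-lift} of $h\in G$ if $Jh\subset J$ and $Z$
agrees with $h^{a^k}$ on $Ja^k$ for $0\le k<n$.
\end{definition}

Here $h$ need not be supported in $I$, and its restriction to $J$ need not
extend to an element of $G_I$.

\begin{lemma}\label{l:lift}
The relation ``$Z$ is an $n$-lift of $h$'' is Diophantine. If $Ih\subset J$,
then $h$ has an $n$-lift for every $n$.
\end{lemma}

\begin{proof}
The inclusion $Jh\subset J$ says that $u^h\in G_J$. When it holds, the required
partial map extends to some $Z^*\in\PP$. Applying $(\dagger)$ to $Z(Z^*)^{-1}$,
we see that $Z$ is an $n$-lift if and only if
\[
N_n(u)^Z=N_n(u^h)\quad\text{and}\quad\Delta_n(v)^Z=\Delta_n(v^h).
\]

Now let $Ih\subset J$. Choose $e\in\F_I$ mapping $\bar J$ into an open
subinterval of $I$ on which $h$ is affine. We have $h=(eh)(e^{-1})^h$ with
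$(e^{-1})^h\in G_I$. If $Z$ is an $n$-lift of $eh$, then
$Z\Delta_n((e^{-1})^h)$ is an $n$-lift of $h$. Replacing $h$ by $eh$, we may
thus assume that $h$ is continuous on an open interval $L$ with
$\bar J\subset L\subset I$.

Choose $f\in\F$ with $[\alpha_0,\alpha_n]f\subset L$. By Lemma
\ref{l:move}(2,3), for each $k<n$ there is $e_k\in\F$, supported in $L$, that
agrees with $a^kf$ on $\bar J$. Each $e_k^h$ is a continuous element of $G^c$.
The compact intervals $K_k=\bar Ja^kfh=\bar Je_kh$ are disjoint and arranged in
the order of $k$. So are their images $\bar Jha^k$ under
$c_k=(e_k^h)^{-1}a^k$. By Lemma \ref{l:move}(2,3), some $c\in G$ agrees with
$c_k$ on $K_k$ for all $k<n$. For $p\in J$, we obtain
\[
(pa^k)fhc=pe_kh\,(e_k^h)^{-1}a^k=pha^k.
\]
Thus $fhc$ is an $n$-lift of $h$.
\end{proof}

\section{Evaluation of words}\label{s:words}

\begin{proposition}\label{p:main}
Fix $d$. The relation ``all the words of $\mathcal L$ take the value $1$ at
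$(g_1,\dots,g_d)$'', between a finite list $\mathcal L$ of group words in $d$
variables and a tuple in $G^d$, is Diophantine. The system of equations
defining it depends only on $d$, apart from the values of its coefficients.
\end{proposition}

Put $\delta=2d+1$. Let $s_1=1$, and let $s_2,\dots,s_\delta$ be the elements
$g_i^{\pm1}$. Concatenate the words of $\mathcal L$ and append the letter
$s_1$. This gives a product $s_{i_0}\cdots s_{i_{n-1}}$, whose prefixes we
denote by $w_k=s_{i_0}\cdots s_{i_{k-1}}$ for $0\le k\le n$. Let
$R\subset\{0,\dots,n-1\}$ be the set of positions at which a word of
$\mathcal L$ ends. We have to express the condition
\begin{equation}\label{e:goal}
w_k=1\quad\text{for all }k\in R.
\end{equation}
The number $n$ and the sets $S_i=\{k<n\mid i_k=i\}$ and
$R'=\{0,\dots,n-1\}\setminus R$ are computable from $\mathcal L$, so they may
be used in Diophantine conditions. The relations defined below have
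$\mathcal L,g_1,\dots,g_d$ as further variables, which we omit.

Let $\Com(x)$ be the following condition. There exist $t$, $h_j$, $Z_{ij}$,
$Y_{ij}$ and $y$, where $1\le i\le\delta$ and $0\le j\le\delta$, such that
\begin{itemize}
\item $Z_{ij}$ is an $n$-lift of $h_js_it$;
\item $Y_{ij}\in G_{J(S_i)}$, $x^t\in G_J$, and $y\in G_{I_n}$;
\item the elements $Y=\prod_{i,j}Y_{ij}^{Z_{1j}}$ and
$Y'=\prod_{i,j}Y_{ij}^{Z_{ij}}$, with factors in lexicographic order, satisfy
\begin{equation}\label{e:com}
x^t\,(Y')^a=Yy\qquad\text{and}\qquad Y\Delta_n(x^t)^{-1}\in G_{J(R')}.
\end{equation}
\end{itemize}
The number of unknowns depends only on $d$. By Section \ref{s:tapes}, $\Com$ is
Diophantine.

\begin{lemma}\label{l:com}
\begin{enumerate}
\item If $\Com(x)$ holds, then $x$ commutes with $w_k$ for all $k\in R$.
\item Assume \eqref{e:goal}. Let $x$ be a product of elements of $G$ supported
in pairwise disjoint $G$-intervals $W_1,\dots,W_m$. If some nonempty open set
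$U$ is disjoint from all the sets $W_lw_ks_i$ with $k<n$, then $\Com(x)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Define $\theta$ as in Lemma \ref{l:rec}, with $\sigma_k=s_{i_k}^t$ for
$0\le k<n$ and $\sigma_k=1$ otherwise. The element $Y_{ij}$ is supported in
$J\times S_i$. On this set, both $Z_{1j}\theta$ and $Z_{ij}a$ are given by
$(p,k)\mapsto(ph_js_it,k+1)$. Hence $(Y')^a=Y^\theta$. By Lemma \ref{l:rec},
the first condition in \eqref{e:com} gives $Y_k=x^{w_kt}$ for $0\le k<n$. The
second gives $Y_k=x^t$ for $k\in R$.

(2) The union of the sets $W_lw_k$, $k<n$, misses $U$, because $s_1=1$. By
Lemma \ref{l:compress}, some $t_1\in G$ maps this union onto an inner set
$\Sigma$. For every $q\in U$, the $\delta$ points $qs_i^{-1}t_1$ lie outside
$\Sigma$. For all but finitely many $q$, they lie in
$(0,1)\setminus\bar\Sigma$. Fix such a $q$. Apply Lemma \ref{l:group} to these
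points and to the family of the $W_lw_kt_1$, and multiply the resulting
elements on the right by $t_1^{-1}$. We obtain $h_0,\dots,h_\delta$ such that
each $W_lw_k$, $k<n$, lies in some $Jh_j$, while $q\notin Ih_js_i$ for all
$i,j$.

By Lemma \ref{l:compress}, there is $t\in G$ with $Ih_js_it\subset J$ for all
$i,j$. By Lemma \ref{l:lift}, the lifts $Z_{ij}$ exist. For $k<n$, group the
commuting factors of $x^{w_k}$ so as to write $x^{w_k}=\prod_jz_{kj}^{h_j}$
with $z_{kj}\in G_J$. Put $Y_{ij}=\prod_{k\in S_i}z_{kj}^{a^k}$. Then all
$x^{w_kt}$, $0\le k\le n$, belong to $G_J$, and
\[
Y=(x^{w_kt})_{k<n},\qquad Y'=(x^{w_{k+1}t})_{k<n}.
\]
Thus \eqref{e:com} holds with $y=x^{w_nta^n}$.
\end{proof}

Put $D_M=[\alpha_{-M},\alpha_M)$ for $M\ge1$. Let $u_-$ and $u_+$ be bumps on
the left and right components of $[0,1)\setminus J$. Let $\Triv(g,M)$ be the
Diophantine condition that there exist $f,x_1,x_2$ with
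\begin{gather*}
u_-^f\in G_{[0,\alpha_{-M})},\qquad u_+^f\in G_{[\alpha_M,1)},\qquad
u^{fg}=x_1x_2,\\
\Com(x_1),\qquad\Com(x_2),\qquad\Com(v^{fg}).
\end{gather*}

\begin{lemma}\label{l:triv}
\begin{enumerate}
\item If $\Triv(g,M)$ holds, then $w_k$ is the identity on $D_Mg$ for all
$k\in R$.
\item If \eqref{e:goal} holds, then $\Triv(g,M)$ holds for all $g\in G$ and
$M\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The first two conditions give $D_M\subset Jf$. For $k\in R$, the element
$w_k$ commutes with $u^{fg}$ and $v^{fg}$ by Lemma \ref{l:com}, so it is the
identity on $Jfg$.

(2) Let $\mathcal H$ be the finite set of the elements $(gw_ks_i)^{-1}$. Choose
$q,q'\in(0,1)$ such that all elements of $\mathcal H$ are affine near $q$ and
near $q'$, and such that the finite subsets $B=q\mathcal H$ and
$B'=q'\mathcal H$ of $(0,1)$ are disjoint. Only finitely many values have to be
avoided, first for $q$ and then for $q'$.

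Suppose that $x\in\F^c$ is the identity near $B$. Then $x$ is a product of
elements of $\F$ supported in pairwise disjoint inner $A$-intervals $K_l$ whose
closures miss $B$. A small neighbourhood of $q$ misses all the sets
$K_lgw_ks_i$. Hence $\Com(x^g)$ holds by Lemma \ref{l:com}(2). The same is true
with $B'$ in place of $B$.

Write $B=\{p_1<\dots<p_m\}$. Choose open intervals $U_l=(p_l^-,p_l^+)\ni p_l$
with pairwise disjoint closures in $(0,1)\setminus B'$. Choose
$p_0,p_{m+1}\in(0,1)$ with $p_0<\min(p_1^-,\alpha_{-M})$ and
$p_{m+1}>\max(p_m^+,\alpha_M)$. In the part of $J$ to the right of $\supp v$,
choose successively small open intervals
\[
O_0<O_1^-<O_1<O_1^+<\dots<O_m^-<O_m<O_m^+<O_{m+1}
\]
with $O_lu<O_l^+$ for $1\le l\le m$. By Lemma \ref{l:move}(4), there is
$f\in\F$ such that $f^{-1}$ sends each of the points $p_l$ and $p_l^\pm$ into
the corresponding interval. Then $Jf\supset[p_0,p_{m+1}]$, which gives the
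first two conditions of $\Triv$. Moreover, $v^f$ is the identity near $B$, so
that $\Com(v^{fg})$ holds, and $p_lu^f\in U_l$ for $1\le l\le m$.

By Lemma \ref{l:move}(3), there is $e_l\in\F^c$, supported in $U_l$, that
agrees with $u^f$ near $p_l$. The product $e=e_1\cdots e_m$ is the identity
near $B'$, and $u^fe^{-1}$ is the identity near $B$. Take $x_1=(u^fe^{-1})^g$
and $x_2=e^g$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:main}]
It remains to deal with the ends. Put $E_m=[0,\alpha_{-m})=E_0a^{-m}$. Let
$\mathrm{Left}(M)$ be the disjunction of the following two conditions:
\begin{itemize}
\item[(i)] for some $g\in G$, we have $E_Mg^{-1}\subset D_M$ and $\Triv(g,M)$;
\item[(ii)] for some $m\ge1$ with $nm<M$, every $s\in\{s_1,\dots,s_\delta\}$
satisfies $E_ms\subset E_0$, and $a^{-1}s$ agrees with $sa^{-1}$ on $E_m$.
\end{itemize}
The inclusions are expressed by conjugating a bump on $E_0$, and the last
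requirement says that $a^{-1}sas^{-1}\in G_{[\alpha_{-m},1)}$. So
$\mathrm{Left}(M)$ is Diophantine. Define $\mathrm{Right}(M)$ in the same way,
with $[\alpha_m,1)$ in place of $E_m$ and $a$ in place of $a^{-1}$. We claim
that \eqref{e:goal} is equivalent to
\begin{equation}\label{e:final}
(\exists M\ge1)\quad\Triv(1,M)\wedge\mathrm{Left}(M)\wedge\mathrm{Right}(M).
\end{equation}

Assume \eqref{e:final}, and let $k\in R$. By Lemma \ref{l:triv}, $w_k$ is the
identity on $D_M$, and in case (i) also on $E_M$. In case (ii), we have
$E_{m+j}s=E_msa^{-j}\subset E_j$ for all $j\ge0$ and all letters $s$. Hence
$E_{nm}w_l\subset E_m$ for $l<n$. By induction on $l$, the maps $a^{-1}w_l$ and
$w_la^{-1}$ agree on $E_{nm}$ for $l\le n$. Now $w_k$ is the identity on
$[\alpha_{-nm-1},\alpha_{-nm})\subset D_M$. It is therefore the identity on the
translates of this interval by the negative powers of $a$, and so on
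$E_{nm}\supset E_M$. The right end is treated in the same way. Thus $w_k=1$.

Conversely, assume \eqref{e:goal}. All instances of $\Triv$ hold by Lemma
\ref{l:triv}. If some $g\in G$ moves $0$, then $E_Mg^{-1}\subset D_M$ for all
large $M$, and (i) holds. Otherwise $a$ and all the $s_i$ are linear near $0$,
and (ii) holds for a large $m$ and all $M>nm$. Likewise $\mathrm{Right}(M)$
holds for all large $M$. This proves the claim.

Throughout Sections \ref{s:tapes} and \ref{s:words}, the form of the equations
has been independent of $G$, $\Lambda$ and $A$.
\end{proof}

Together with Lemma \ref{l:arith}(4), the proposition gives the following.

\begin{corollary}\label{c:union}
For a recursively enumerable family of finite systems of equations in $d$
variables, the union of their sets of solutions in $G^d$ is Diophantine.
\end{corollary}

Substituting elements of $G$ for some of the variables, we may also allow a
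fixed finite set of coefficients in these systems.

\begin{proof}[Proof of Theorem A]
Part (1) has been proved. For (2), apply Proposition \ref{p:main} to the single
word $w(g_1,\dots,g_d)h^{-1}$.

For (3), Diophantine sets are clearly recursively enumerable relative to the
word problem. For the converse, we use Higman's commutator trick in the form
\begin{equation}\label{e:neq}
g\ne1\quad\Longleftrightarrow\quad
(\exists f)\ \bigl[[g,u^f],v^f\bigr]=[u,v]^f.
\end{equation}
The right side fails for $g=1$, since $[u,v]\ne1$. If $g\ne1$, choose $f\in\F$
such that $Jf$ is disjoint from $Jfg$. Then $[g,u^f]$ is the product of $u^f$
and an element supported in $Jfg$, and the equation holds.

Let $X\subset G^k$ be recursively enumerable relative to the word problem. A
halting computation makes finitely many queries to its oracle. So there is a
recursively enumerable set of triples $(\bar w,P,Q)$, where $\bar w$ is a
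$k$-tuple of words and $P,Q$ are finite sets of words in the generators, with
the following property: $\bar x\in X$ if and only if, for one of these triples,
$\bar x$ is the value of $\bar w$, the words of $P$ are trivial, and the words
of $Q$ are not. Replace each inequation by the equation in \eqref{e:neq},
letting $f$ run through all words in the generators. This exhibits $X$ as a
union of the kind considered in Corollary \ref{c:union}.
\end{proof}

\section{Interpretations of the Arithmetic}\label{s:interp}

\begin{proof}[Proof of Theorem B\textup{(1)}]
By Proposition \ref{p:main}, there is a formula $\psi(x,x',y,y';\bar p)$,
independent of $G$, which for a suitable tuple $\bar p$ in $G$ expresses that
$(y,y')$ belongs to the cyclic subgroup of $G^2$ generated by $(x,x')$. Let
$\Cyc(x,x',y,y')$ say the following: for every $\bar p$, if the set defined by
$\psi(x,x',\cdot,\cdot\,;\bar p)$ is a subgroup of $G^2$ containing $(x,x')$,
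then it contains $(y,y')$. This formula has no parameters, and it holds exactly
when $(y,y')=(x^n,x'^n)$ for some $n\in\Z$.

Since $G$ has elements of infinite order, $x$ has infinite order if and only if
$\Cyc(x,x',1,y')$ implies $y'=1$ for all $x',y'$. Thus the set of pairs
$(x,x^n)$ with $x$ of infinite order and $n\in\Z$ is definable without
parameters. Send such a pair to $n$. The kernel of this map is defined by
$\Cyc(x,x',y,y')$. Using it, any two pairs can be brought to the form
$(x,y)=(x,x^m)$ and $(x,z)=(x,x^n)$. The sum is then represented by $(x,yz)$,
and the product by $(x,z')$, where $z'$ is the unique element satisfying
$\Cyc(x,y,z,z')$. This interprets $(\Z,+,\times)$, in which $\N$ is defined by
Lagrange's four-square theorem.
\end{proof}

For part (2), we need to tell the elements of $G$ apart by equations with
finitely many coefficients, although $G$ need not be finitely generated.

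\begin{lemma}\label{l:separate}
There is a finite tuple $\bar c$ in $\F$ such that, for any distinct
$g,g'\in\PP$, some word $w$ satisfies $w(\bar c,g)\ne1$ and $w(\bar c,g')=1$.
\end{lemma}

\begin{proof}
Choose $\lambda<1$ in $\Lambda$, and a short compact interval $K$ around $1/2$,
with endpoints in $A$ and length $\ell$. For $p\in A\cap K$, consider the map
with slope $\lambda$ on $[p,p+\ell]$ and slope $\lambda^{-1}$ on
$[p+\ell,p+\ell+\lambda\ell]$, equal to the identity elsewhere. Its product
with its mirror image about $p$ is an element $d_p\in\F$ that acts on $K$ as
the homothety with centre $p$ and ratio $\lambda$. Since $A$ is dense and
contains the endpoints of $K$, finitely many of the sets $Kd_p\subset K$ cover
$K$. Let $\bar c$ consist of these $d_p$, a bump supported in $K$, the element
$a$, and an element of $\F$ mapping $I$ into $K$. Put $H=\langle\bar c\rangle$.

The images of $K$ under products of $m$ of the $d_p$ cover $K$ and have length
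$\lambda^m\ell$. Every nonempty open subset of $(0,1)$ has an $H$-translate
that meets $K$, and this translate then contains one of those images. So $H$
contains a bump supported in any given open interval.

If $g\ne g'$, there is an open interval $U$ on which $g$ is affine and such
that $Ug\cap Ug'=\varnothing$. Choose a bump $x\in H$ supported in $U$, and a
bump $y\in H$ such that $(x^g,y)$ is a test pair. Then $[x^g,y]\ne1$ and
$[x^{g'},y]=1$.
\end{proof}

\begin{proof}[Proof of Theorem B\textup{(2)}]
Suppose that $G$ is interpreted in the Arithmetic by a surjection $\pi$ from an
arithmetical set of integers onto $G$. In the other direction, take the
interpretation $a^m\mapsto m$. Since the Arithmetic codes finite sequences, the
relations $\pi(n)=a^m$ and $w(\bar c,\pi(n))=1$ are arithmetical, the latter in
$n$ and the code of $w$. The first of these is one of the two composite maps.
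The other is $a^n\mapsto\pi(n)$. By Lemma \ref{l:separate},
\[
g=\pi(n)\quad\Longleftrightarrow\quad
(\forall w)\ \bigl(w(\bar c,g)=1\leftrightarrow w(\bar c,\pi(n))=1\bigr),
\]
and the right side is definable in $G$ by Theorem A(1,2). Hence the two
interpretations form a bi-interpretation. The converse is trivial.
\end{proof}

\begin{remark}
Parameters are necessary in Theorem B(2), because the Arithmetic has no
nontrivial automorphisms whereas $G$ does. Also, Theorems A and B do not extend
to all groups containing $F$: a nonprincipal ultrapower of $F$ over $\N$ is
$\aleph_1$-saturated, and so interprets no countably infinite structure.
\end{remark}

\section{Undecidability}\label{s:undec}

In this section $\F=F$. We use the following facts from
\cite[Sections 3 and 4]{CFP}. The group $F$ has a finite presentation on two
generators $x_0,x_1$, its centre is trivial, and its proper quotients are
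abelian. Its derived subgroup $F'=F^c$ is simple. Any order-preserving
correspondence between two finite sets of dyadic points of $(0,1)$ is realized
in $F$, and it can be realized by a map that is affine between two consecutive
points whenever the ratio of the lengths is a power of $2$.

Choose a bump $c\in F'$, and noncommuting elements $y_1,y_2\in F'$ supported in
an interval $[p,pc)$. Put $z=[y_1,y_2]$. For $n\in\N$, the commutator
$[y_1^{c^n},y_2]$ equals $z$ if $n=0$, and equals $1$ otherwise.

The next lemma is the argument of Maurer and Rhodes \cite{MR}.

\begin{lemma}\label{l:bool}
Every map $\{1,z\}^m\to F'$ is given by a word with coefficients in $F$.
\end{lemma}

\begin{proof}
For $y,y'\in F'$ with $y\ne1$, simplicity provides a product $\omega_{y,y'}(X)$
of conjugates of $X^{\pm1}$ with $\omega_{y,y'}(y)=y'$. Clearly
$\omega_{y,y'}(1)=1$. Choose $g$ such that $y=[z^g,z]\ne1$. If $z$ is read as
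``true'' and $1$ as ``false'', then $zX^{-1}$ is negation and
$\omega_{y,z}([X^g,Y])$ is conjunction. So the indicator of each point of
$\{1,z\}^m$ is given by a word. Apply to it $\omega_{z,y'}$, where $y'$ is the
value required at that point, and multiply the results.
\end{proof}

Register machines compute all partial recursive functions \cite{Min}. Such a
machine has finitely many states and finitely many registers holding natural
numbers. At each step, its state and the set of its empty registers determine
the next state and the change, by $-1$, $0$ or $1$, of each register. Fix a
machine with an accepting and a rejecting halting state, for which the sets of
accepted and rejected inputs are recursively inseparable. We may assume that it
empties its registers before halting. Encode a configuration $C$, with state
$q$ and register contents $n_1,\dots,n_l$, by the tuple
\[
\tau(C)=\bigl(x_0,x_1,(z_{q'})_{q'},c^{n_1},\dots,c^{n_l}\bigr)\in F^m,
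\]
where $q'$ ranges over the states, $z_q=z$, and $z_{q'}=1$ for $q'\ne q$. Let
$\varphi\colon F\to F'$ be the embedding induced by $p\mapsto1/4+p/2$.

\begin{lemma}\label{l:machine}
There is a tuple $\Psi$ of $m$ words in $m$ variables, without coefficients,
such that $\Psi(\tau(C))=\varphi(\tau(C'))$ when the machine passes from $C$ to
$C'$, and $\Psi(\tau(C))=(1,\dots,1)$ when $C$ is the accepting configuration.
\end{lemma}

\begin{proof}
Coefficients from $F$ can be written as words in the first two coordinates. The
elements $z_{q'}$ and $[y_1^{c^{n_i}},y_2]$ are thus words in $\tau(C)$ with
values in $\{1,z\}$. They determine whether $C$ is accepting and, if $C$ is not
halting, the next state and the changes $\varepsilon_i$ of the registers. By
Lemma \ref{l:bool}, there are words giving $\varphi(x_0)$, $\varphi(x_1)$, the
images under $\varphi$ of the new state coordinates, and the elements
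$\varphi(c)^{\varepsilon_i}$, and giving $1$ instead when $C$ is accepting.

Choose $f\in F$ that agrees with $p\mapsto1/4+p/2$ on $\supp c$. Then
$\varphi(c^{n_i+\varepsilon_i})=(c^{n_i})^f\varphi(c)^{\varepsilon_i}$. This
gives words for the remaining coordinates. They too take the value $1$ in the
accepting configuration, where all $n_i$ are $0$.
\end{proof}

\begin{proposition}\label{p:insep}
From $e\in\N$ one can compute a finite system $\Sigma_e$ of equations with
coefficients in $F$ which has a solution in $F$ if $e$ is accepted, and has no
solution in any group containing $F$ if $e$ is rejected.
\end{proposition}

\begin{proof}
Let $C_0,C_1,\dots$ be the computation on the input $e$, and put
$\tau^{(k)}=\Psi^k(\tau(C_0))$. As $\Psi$ has no coefficients, it commutes with
$\varphi$. Hence $\tau^{(k)}=\varphi^k(\tau(C_k))$ up to and including the time
of halting. If $e$ is accepted, all later $\tau^{(k)}$ are trivial.

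Fix an embedding $\iota\colon F\to F_I$. The groups $H_k=\iota(F)^{a^k}$,
$k\in\Z$, commute pairwise. Let $\rho$ be the coordinate that corresponds to
the rejecting state. The system $\Sigma_e$, in the unknowns
$\bar X=(X_1,\dots,X_m)$, says that each $X_i$ commutes with the two generators
of $H_{-1}$, that
\[
X_i=\iota(\tau_i^{(0)})\,\Psi_i(\bar X)^a\quad(1\le i\le m),
\qquad\text{and that}\qquad X_\rho=1.
\]
If $e$ is accepted, the finite products
$X_i=\prod_{k\ge0}\iota(\tau_i^{(k)})^{a^k}$ form a solution.

Now let $\bar X$ be a solution in any group containing $F$. We claim that, for
all $k\ge0$, the element $X_i$ normalizes $H_k$ and acts on it as conjugation
by $\iota(\tau_i^{(k)})^{a^k}$. For $k=0$, this holds because $\Psi_i(\bar X)$
centralizes $H_{-1}$, so that $\Psi_i(\bar X)^a$ centralizes $H_0$. If it holds
for $k$, then $\Psi_i(\bar X)^a$ acts on $H_{k+1}$ as conjugation by
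$\iota(\tau_i^{(k+1)})^{a^{k+1}}$, while $\iota(\tau_i^{(0)})$ centralizes
$H_{k+1}$. This proves the claim. If $e$ is rejected at time $k$, then
$\tau_\rho^{(k)}=\varphi^k(z)\ne1$. Since $H_k$ has trivial centre, $X_\rho$
acts nontrivially on it, contrary to the equation $X_\rho=1$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By Proposition \ref{p:insep}, an algorithm deciding the solvability of the
systems $\Sigma_e$ in $\Gamma$ would separate the accepted inputs from the
rejected ones.

Write the coefficients of $\Sigma_e$ as words in $x_0,x_1$, and regard
$x_0,x_1$ as variables. Let $\sigma_e$ be the universal sentence stating that
the defining relations of $F$, together with $\Sigma_e$, imply $[x_0,x_1]=1$.
If $e$ is accepted, $\sigma_e$ is false in $F$, and therefore in $\Gamma$. If
$e$ is rejected, $\sigma_e$ is true in all groups, because noncommuting
elements that satisfy the relations of $F$ generate a copy of $F$. So the
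universal theory of $\Gamma$ is undecidable.

Let $\gamma$ be the conjunction of the group axioms. A deductively closed
subtheory of the theory of $\Gamma$ contains $\gamma\to\sigma_e$ for every
rejected $e$ and for no accepted $e$. It is therefore undecidable.

Finally, by \cite[Theorem 1.1]{KKL}, sufficiently high powers of two bumps on
overlapping intervals, neither of which lies in the closure of the other,
generate a copy of $F$. Thus every intermediate group contains $F$.
\end{proof}

\section{Open questions}

Theorem C needs only an abstract copy of $F$, whereas Theorems A and B use the
standard action of $\F(r,\Lambda,A)$. Ultrapowers show that some restriction is
necessary, but they leave the following question open.

\begin{question}
Does every subgroup of $\V(1,\R_+^*,\R)$ that contains an abstract copy of $F$
interpret the Arithmetic?
\end{question}

The interpretation of Theorem A is existential and uses parameters. That of
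Theorem B has no parameters and uses universal quantifiers.

\begin{question}
Can the Arithmetic be interpreted in $F$ or in $V$ by existential formulas
without parameters?
\end{question}

\end{document}
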